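# A triple-cover proof of the Lagunov–Fet inradius theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagunov and Fet proved that a closed hypersurface with principal radii of curvature at least $R$ encloses a ball of radius $(\sqrt{3/2}-1)R$, provided that one of several topological conditions holds. We give one short, self-contained proof of all their cases. If there is no such ball, every maximal inscribed ball touches the hypersurface at two or three points. Adding a formal third point wherever there are only two produces a three-sheeted covering, and its monodromy contradicts each of the conditions. The argument also proves the bound under weaker hypotheses.

## 1. Introduction

Throughout, $F\subset\mathbb R^{n+1}$, $n\ge2$, is a closed connected embedded $C^2$ hypersurface whose principal curvatures are at most $1/R$ in absolute value. It bounds a compact body $T$. Let $r$ be the largest radius of a ball in $T$, and let $h:\pi_1(F)\to\pi_1(T)$ be induced by inclusion. Put
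$$\kappa_0=2/\sqrt3-1,\qquad \kappa_1=\sqrt{3/2}-1 .$$

### Known results

Lagunov [L] proved that $r\ge\kappa_0R$ always holds and that this is sharp. Lagunov and Fet improved the bound under topological assumptions.

**Theorem A** (Lagunov–Fet [LF1, Theorems 1–4]). *We have $r\ge\kappa_1R$ in each of the following cases:*

1. *$H_1(F;\mathbb Z/2)=0$;*
2. *$h$ is an isomorphism and $\pi_2(T)=0$;*
3. *$n=2$ and $h$ is onto;*
4. *$F$ is homeomorphic to a sphere, or $T$ is homeomorphic to a ball with $1$-handles or to a toroidal ring.*

By a toroidal ring we mean any product $D^2\times M$ with $M$ a closed connected $(n-1)$-manifold. Theorem A contains all the bounds proved in [LF1]. That paper also announces that the bounds in case 4 are sharp for $n=2$. The examples belong to the sequel [LF2], and we do not reconstruct them.

The proof in [LF1] builds on [L] to reduce to the case where the cut locus of $F$ has multiplicity three. It then proceeds as follows.

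- It determines the local structure of the cut locus and triangulates it.
- It divides the components of the triple locus into three classes, and excludes two of them by orientability and homology arguments.
- It encodes the remaining strata in a graph, and rules out both cycles and "proper trees" in this graph by intersection numbers.
- It verifies the necessary hypotheses case by case, using universal covers, homology with infinite chains, and Poincaré and Alexander duality.

Bishop's translation shortens several steps but keeps this plan. It is the simplest previous proof that I know. Howard [H] gives a proof of the $\kappa_0$ bound, and Alexander and Bishop [AB1, AB2] extend the analysis of the cut locus to Riemannian manifolds. The recent accounts [PZ, Q, Bo] refer to the original papers for the $\kappa_1$ bound.

### What is new

We replace all four steps by an elementary covering construction, Lemma 3. It needs no information about the local structure of the cut locus, and it yields a stronger theorem.

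**Theorem B.** *If $r<\kappa_1R$, then there is a homomorphism $\mu$ from $\pi_1(T)$ onto the symmetric group $S_3$ such that $\mu(h(\pi_1(F)))$ has order two.*

*Theorem B implies Theorem A.* Suppose $r<\kappa_1R$. Then $\pi_1(F)$ maps onto $\mathbb Z/2$, so $H_1(F;\mathbb Z/2)\neq0$. This excludes case 1 and the sphere. Also $h$ is not onto, which excludes cases 2 and 3. It excludes the rest of case 4 as well. Indeed, the fundamental group of a ball with handles is generated by boundary loops running along the handles, and that of $D^2\times M$ is carried by $\{x\}\times M$ with $x\in\partial D^2$. ∎

In particular, surjectivity of $h$ suffices in every dimension: in case 2, neither injectivity nor the condition on $\pi_2$ is needed. It also suffices that $\pi_1(T)$ have no quotient $S_3$.

The proof of Theorem B uses the implicit function theorem, monodromy of coverings, and the Mayer–Vietoris sequence in degree one. It assumes no result of [L] or [LF1].

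**Credit.** The use of the cut locus and the bound on its multiplicity are due to Lagunov and Fet. I claim no novelty for the facts in Section 2, which are proved directly for completeness. The two-point formula for the inscribed radius is familiar from Andrews [An]. Triple junctions are also related to triple covers in Brakke's model of soap films [Br], where a prescribed covering is used to produce a film.

## 2. Maximal balls touch at two or three points

Assume $r<\kappa_1R$. Rescale so that $R$ is slightly greater than $1$ and $r<\kappa_1$. Thus
$$r<1,\qquad (1+r)^2<3/2 .$$
Let $\nu$ be the inward unit normal of $F$. Its differential $A_p=d\nu_p$ is a self-adjoint operator on the tangent space $\nu(p)^\perp$, of norm less than $1$.

There is $\delta>0$ such that, for $p,q\in F$ with $|p-q|\le\delta$,
$$|\nu(p)-\nu(q)|\le|p-q|,\qquad 2\langle q-p,\nu(p)\rangle\le|p-q|^2. \tag{1}$$
Near any given point, both inequalities follow from Taylor's formula on writing $F$ as a graph over its tangent plane. Compactness then gives a uniform $\delta$.

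The open ball with centre $p+t\nu(p)$ and radius $t>0$ lies in $T$ exactly when it misses $F$. This happens exactly when $2t\langle q-p,\nu(p)\rangle\le|q-p|^2$ for all $q\in F$. So the largest such radius $\rho(p)\in(0,r]$ is given by
$$\frac1{\rho(p)}=\sup_{q\in F\setminus\{p\}}\frac{2\langle q-p,\nu(p)\rangle}{|q-p|^2}. \tag{2}$$
Let
$$\varphi(p)=p+\rho(p)\nu(p)$$
be the centre of this maximal ball. The set $Z=\varphi(F)$ is the cut locus, and we regard $\varphi$ as a map $F\to Z$. Every point of the segment $[p,\varphi(p)]$ lies in $T$ and has $p$ as a nearest point on $F$.

**Lemma 1.** *The map $\varphi$ is continuous, and each fibre has at least two points. Moreover, $\varphi$ extends to a continuous map $\Phi:T\to Z$ that is constant on each segment $[p,\varphi(p)]$.*

*Proof.* The supremum in (2) exceeds $1$, whereas by (1) the points with $|q-p|\le\delta$ contribute at most $1$. Hence
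$$\frac1{\rho(p)}=\max_{q\in F}\frac{2\langle q-p,\nu(p)\rangle}{\max(|q-p|,\delta)^2}.$$
This quotient is continuous on $F\times F$, so $\rho$ and $\varphi$ are continuous. The maximum is attained at some $q$ with $|q-p|>\delta$. This $q$ lies on the boundary of the maximal ball, so $\varphi(p)$ has at least two nearest points on $F$.

Now suppose that a point $x\in T$ has two distinct nearest points $p,q\in F$, at distance $t$. Then $x=p+t\nu(p)$, and the open ball of radius $t$ about $x$ misses $F$. Every larger ball tangent at $p$ on the same side contains $q$. So $\varphi(p)=x$, and likewise $\varphi(q)=x$.

It follows that each fibre has at least two points. It also follows that
$$\Phi(x)=\varphi(p),\qquad p\text{ any nearest point to }x\text{ on }F,$$
is well defined on $T$. This map extends $\varphi$ and is constant on the stated segments. Its graph is a continuous image of the compact set $\{(x,p)\in T\times F:|x-p|=\operatorname{dist}(x,F)\}$. A map with compact graph is continuous. ∎

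**Lemma 2.** *The map $\varphi$ is locally injective, and each fibre has at most three points.*

*Proof.* Consider
$$K=\{(p,q,t)\in F\times F\times[0,r]:\ p\ne q,\ \ p+t\nu(p)=q+t\nu(q)\}.$$
On $K$ we have $|p-q|=t|\nu(p)-\nu(q)|$. Hence $t>0$ and $\nu(p)\neq\nu(q)$. Since $t<1$, (1) also gives $|p-q|>\delta$. Thus $K$ is compact. If $p\ne q$ and $\varphi(p)=\varphi(q)=z$, then $(p,q,\operatorname{dist}(z,F))\in K$. So $\varphi$ is locally injective.

For $(p,q,t)\in K$, write
$$u=\nu(p),\qquad v=\nu(q),\qquad a=p-u,\qquad b=q-v.$$
The points $a$ and $b$ are the centres of the unit balls tangent to $F$ from outside at $p$ and $q$, and $a-b=(1+t)(v-u)$. We claim that these balls are disjoint:
$$|a-b|=(1+t)|u-v|>2\quad\text{on }K. \tag{3}$$

Take a point of $K$ where $|a-b|$ is least. If $v=-u$ there, (3) follows. Otherwise $c=\langle u,v\rangle$ lies in $(-1,1)$, and we shall decrease $|a-b|$ by moving the common point $p+tu=q+tv$ in the direction $-(u+v)$.

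The linearization of the equation defining $K$ is
$$(I+tA_p)\dot p+\dot t\,u=(I+tA_q)\dot q+\dot t\,v,\qquad \dot p\in u^\perp,\ \ \dot q\in v^\perp. \tag{4}$$
The operators $I+tA_p$ and $I+tA_q$ are invertible, and $u^\perp+v^\perp=\mathbb R^{n+1}$. So the equation has full rank, and by the implicit function theorem each solution of (4) is the velocity of a $C^1$ curve of solutions. Choose
$$\dot t=-(1+c),\qquad \dot p=-(I+tA_p)^{-1}(v-cu),\qquad \dot q=-(I+tA_q)^{-1}(u-cv).$$
Both sides of (4) then equal $-(u+v)$. Since $\dot t<0<t$, the curve stays in $K$ for small positive times.

Let $w=v-cu\ne0$, which is the projection of $v-u$ to $u^\perp$. Since $\dot a=(I-A_p)\dot p$ lies in $u^\perp$,
$$\langle a-b,\dot a\rangle=-(1+t)\,\big\langle w,\,(I-A_p)(I+tA_p)^{-1}w\big\rangle<0 .$$
The inequality holds because the operator is self-adjoint with eigenvalues $(1-\lambda)/(1+t\lambda)>0$, where $\lambda\in(-1,1)$ runs over the eigenvalues of $A_p$. By symmetry, $\langle b-a,\dot b\rangle<0$. So $|a-b|^2$ has negative derivative, contradicting minimality. This proves (3).

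If a fibre contained four points, with normals $u_1,\dots,u_4$, then (3) would give
$$16<6\cdot\frac4{(1+r)^2}<\sum_{i<j}|u_i-u_j|^2=16-\Big|\sum_i u_i\Big|^2,$$
which is impossible. ∎

## 3. Adding the third point

The next lemma rests on one fact: a permutation of three objects is determined by its values on two of them. Coverings are not required to be connected.

**Lemma 3.** *Let $\varphi:X\to Z$ be a continuous, locally injective map of compact metric spaces, each of whose fibres has two or three points. Then there are a three-sheeted covering $\sigma:\widehat Z\to Z$ and a continuous injection $j:X\to\widehat Z$ with $\sigma\circ j=\varphi$.*

*Proof.* Since $\varphi$ is a closed map, we have:

$(*)$ An open set containing the fibre over $z$ contains the fibres over all points near $z$.

A *colouring* over an open set $U\subset Z$ is a locally constant map $\varphi^{-1}(U)\to\{1,2,3\}$ that is injective on each fibre. Every $z\in Z$ has a neighbourhood with a colouring. To see this, surround the points of $\varphi^{-1}(z)$ by disjoint open sets on each of which $\varphi$ is injective, give these sets different colours, and apply $(*)$.

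Cover $Z$ by open sets $U_\alpha$ with colourings $\ell_\alpha$. For $z\in U_\alpha\cap U_\beta$ there is a permutation $g_{\alpha\beta}(z)\in S_3$ with
$$\ell_\alpha=g_{\alpha\beta}(z)\circ\ell_\beta\quad\text{on }\varphi^{-1}(z).$$
It is *unique*, because the fibre has at least two points. Uniqueness gives $g_{\alpha\beta}\,g_{\beta\gamma}=g_{\alpha\gamma}$ on triple overlaps. For fixed $g\in S_3$, the set where $\ell_\alpha=g\circ\ell_\beta$ is open. So $(*)$ and uniqueness show that $g_{\alpha\beta}$ is locally constant.

We may therefore glue the spaces $U_\alpha\times\{1,2,3\}$ by
$$(z,i)_\beta\sim(z,g_{\alpha\beta}(z)\,i)_\alpha$$
to obtain a three-sheeted covering of $Z$. The formulas $j(p)=(\varphi(p),\ell_\alpha(p))_\alpha$ agree on overlaps and define a continuous lift of $\varphi$. It is injective because colourings are injective on fibres. ∎

## 4. Proof of Theorem B

By Lemmas 1 and 2, Lemma 3 applies to $\varphi:F\to Z$. Choose $p\ne q$ in $F$ with $\varphi(p)=\varphi(q)=z$, and take $p$ as base point. Composing $\Phi_*$ with the monodromy of the covering gives a homomorphism
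$$\mu:\pi_1(T,p)\longrightarrow\pi_1(Z,z)\longrightarrow \operatorname{Sym}(\sigma^{-1}(z))\cong S_3 .$$
Path and homotopy lifting hold for coverings of arbitrary spaces, so this needs no regularity of $Z$. Let $G$ be the image of $\mu$, and let $H\subset G$ be the image of $\mu\circ h$.

**$H$ fixes $j(p)$, so $|H|\le2$.** For any path $\gamma$ in $F$, the path $j\circ\gamma$ is a lift of $\Phi\circ\gamma$. If $\gamma$ is a loop at $p$, this lift is a loop at $j(p)$.

**$G$ does not fix $j(p)$, so $H\ne G$.** Go from $p$ to $q$ along a path in $F$, and return along the segments $[q,z]$ and $[z,p]$. The map $\Phi$ is constant on both segments. So the monodromy of this loop takes $j(p)$ to $j(q)\ne j(p)$.

**$H$ maps onto the abelianization of $G$.** Let $T'$ be the closure of $\mathbb R^{n+1}\setminus T$. Since $F$ has a two-sided collar, we have the exact Mayer–Vietoris sequence with integer coefficients
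$$H_1(F)\longrightarrow H_1(T)\oplus H_1(T')\longrightarrow H_1(\mathbb R^{n+1})=0 .$$
Thus $\pi_1(F)$ maps onto $H_1(T)=\pi_1(T)^{\rm ab}$, and hence onto its quotient $G^{\rm ab}$.

By the last two statements, $G$ is not abelian. Every proper subgroup of $S_3$ is abelian, so $G=S_3$. Then $H$ maps onto $S_3^{\rm ab}=\mathbb Z/2$, so $|H|=2$. This proves Theorem B, and with it Theorem A. ∎

## 5. Two by-products

**Lagunov's bound.** Suppose $r<\kappa_0R$, and choose the scale so that $R>1$ and $(1+r)^2<4/3$. By (3), three points in a fibre would give
$$9<3\cdot\frac4{(1+r)^2}<9-|u_1+u_2+u_3|^2 .$$
So every fibre has two points, and in Lemma 3 we may use only the colours $1$ and $2$. The monodromy then fixes the third sheet, contradicting $G=S_3$. Hence $r\ge\kappa_0R$ for every $F$.

**Tori.** Let $F\subset\mathbb R^3\subset S^3$ be a torus with $r<\kappa_1R$. By Alexander's theorem, $F$ bounds a solid torus in $S^3$ on at least one side. By Theorem B, that side is not $T$. So $T$ is the exterior of a knot whose group maps onto $S_3$, that is, of a tricolourable knot.
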